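\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\crit}{\mathrm{Crit}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\kf}[2]{\|#1\|_{(2,#2)}}
\newcommand{\hA}{\widehat A}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\begin{document}

\title[Low rank regression: a short proof]{Low rank multivariate regression with unknown variance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giraud established a non-asymptotic risk bound for rank selection in multivariate regression with unknown noise variance. It holds for every design, and for penalties arbitrarily close to the minimal one. We give a short proof of this bound under the same hypotheses, with an explicit constant. Because the reduced rank estimators are nested, the selected estimator can be compared with any other one by the triangle inequality. The remainder is controlled by a variance bound, so no tail estimate is needed.
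\end{abstract}

\maketitle

\section{Introduction}

This note concerns the main theorem of Giraud~\cite{Giraud} on the model
$$Y=XA+\sigma E.$$
The $m\times n$ response $Y$ is observed, and the $m\times p$ design $X$ is fixed, of rank $q\geq 1$. The $p\times n$ matrix $A$ and the level $\sigma>0$ are unknown, and $E$ has independent standard Gaussian entries.

Let $\hA_r$ be the least squares estimator of $A$ under the constraint that the rank is at most $r$, and let $R_r=\|Y-X\hA_r\|^2$ be its residual sum of squares. In~\cite{Giraud} the rank is chosen by minimizing
\begin{equation}\label{crit}
\crit'(r)=R_r\left(1+\frac{\pen'(r)}{nm}\right),
\end{equation}
or equivalently $\log R_r+\pen(r)$, where $\pen'(r)=nm(e^{\pen(r)}-1)$. The penalty is calibrated on the expected Ky-Fan norm
$$\cS(r)=\E\left[\kf{G}{r}\right],\qquad \kf{G}{r}^2=\sum_{j=1}^r\sigma_j(G)^2,$$
of a $q\times n$ standard Gaussian matrix $G$. Theorem~2 of~\cite{Giraud} bounds the risk of the selected estimator as soon as $\pen(r)\geq-\log(1-K\cS(r)^2/(nm-1))$ with $K>1$, and Proposition~2 there shows that $K<1$ leads to overfitting. Our purpose is to give a simpler proof of that theorem.

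The closest other results use penalties built on a multiple of the rank or of the number of parameters. Bunea, She and Wegkamp~\cite{BSW} treat known variance, and unknown variance when $q<m$; see also the textbook~\cite{Book}, and Klopp~\cite{Klopp} for trace regression. Bing and Wegkamp~\cite{BW} study the criterion $R_r/(nm-\lambda r)$, mainly with a view to rank recovery. These analyses measure the noise by its largest singular value. This leads to $r\,\sigma_1(G)^2$ in place of $\kf{G}{r}^2$, and so does not cover the penalties above. She and Tran~\cite{ST} analyze several scale-free criteria whose constants are taken sufficiently large. We know of no proof of the full theorem other than the original one.

Section~\ref{facts} recalls the two classical results that we use and draws their consequences. The theorem is stated in Section~\ref{unknown}. Section~\ref{comments} discusses the rank zero, known variance and other error distributions, and Section~\ref{proofs} contains the proofs.

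\subsection*{What is simpler here?}
The proof in~\cite{Giraud} expands the squares in the criterion. It must then bound the scalar product $\langle E,X\hA_k-XA_r\rangle$, where $A_r$ is a best approximation of $A$ of rank $r$, with a leading constant arbitrarily close to one. This is done by splitting the noise along the singular vectors of $XA_r$ (Lemma~3 there). The remainder is handled by Gaussian concentration (Lemma~4), and summed over $k$ through a lower bound on $\cS(k)^2$ that grows linearly in $k$ (Lemma~1). Two observations allow us to drop these steps.
\begin{itemize}
\item The squared distance between $X\hA_k$ and $X\hA_r$ equals $|R_k-R_r|$, which is the quantity that the criterion controls. We can therefore argue with the residual $Y-X\hA_r$, and replace it by $\sigma E$ at the end by a Lipschitz bound. Neither the scalar product nor $A_r$ appears, and no auxiliary parameter has to be tuned.
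\item There are at most $n$ candidate ranks, and each has a penalty $\pen'(r)\geq n-1$. We can thus afford a bounded remainder for every rank, and a variance bound gives this.
\end{itemize}

Several ingredients come from earlier work. The formula for $X\hA_r$ is classical and is used in~\cite{BSW,Giraud}. Differences of residuals are the basis of the description of the selected rank in~\cite[Section~2]{BW}. Blanchard, Hoffmann and Rei\ss~\cite{BHR} use them to measure the distance between two spectral cut-off estimators in inverse problems. Klopp~\cite{Klopp} works with unsquared norms and distinguishes cases according to the selected rank. Functions of the form $\kf{PE}{k}-t\|E\|$ and the bound $\E[\|E\|]^2\geq nm-1$ already appear in~\cite{Giraud}.

\subsection*{Notations}
The norm $\|\cdot\|$ is the Hilbert--Schmidt (or Euclidean) norm. For a matrix $B$, the transpose is $B^*$, the Moore--Penrose inverse is $B^+$, and the singular values are $\sigma_1(B)\geq\sigma_2(B)\geq\cdots$, continued by zeros. The orthogonal projector onto the range of $X$ is $P=XX^+$. We set $x_+=\max(x,0)$, and $\E[Z]^a$ means $(\E[Z])^a$.

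\section{Elementary facts on $X\hA_r$ and $\cS(r)$}\label{facts}

\subsection{Distance between two estimators}

\begin{fact}[Eckart and Young~\cite{EY}]\label{EY}
Let $B=\sum_j s_ju_jv_j^*$ be a singular value decomposition, with $s_j=\sigma_j(B)$. Among the matrices of rank at most $k$, the matrix $\sum_{j\leq k}s_ju_jv_j^*$ is closest to $B$ for the norm $\|\cdot\|$. It is the only closest one if $s_k>s_{k+1}$.
\end{fact}

In particular, $\kf{B}{k}$ is the maximum of $\|\Pi B\|$ over the orthogonal projectors $\Pi$ of rank at most $k$. Hence $W\mapsto\kf{PW}{k}$ is $1$-Lipschitz.

\begin{lemma}\label{nested}
Almost surely, for all $0\leq r\leq k\leq\min(n,q)$,
$$\|X\hA_k-X\hA_r\|^2=R_r-R_k\leq\kf{P(Y-X\hA_r)}{k}^2.$$
\end{lemma}

\begin{proof}
Let $PY=\sum_js_ju_jv_j^*$ be a singular value decomposition. In an orthonormal basis of the range of $X$, the matrix $PY$ is a $q\times n$ matrix with a density, so $s_1>\dots>s_{\min(n,q)}>0$ almost surely. The truncation $T_k=\sum_{j\leq k}s_ju_jv_j^*$ equals $X(X^+T_k)$, and $X^+T_k$ has rank at most $k$. Since $\|Y-XB\|^2=\|Y-PY\|^2+\|PY-XB\|^2$ for every $B$, Fact~\ref{EY} gives $X\hA_k=T_k$. The first two quantities in the lemma are therefore equal to $\sum_{r<j\leq k}s_j^2$, and the third to $\sum_{r<j\leq r+k}s_j^2$.
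\end{proof}

\subsection{Bounds on the expected norms}

\begin{fact}[Gaussian Poincar\'e inequality, see {\cite[Section~3.7]{BLM}}]\label{poincare}
Let $Z$ be a standard Gaussian vector in $\mathbb{R}^d$. If $F$ is locally Lipschitz and $F(Z)$ is square integrable, then $\Var(F(Z))\leq\E[\|\nabla F(Z)\|^2]$. In particular, $\Var(F(Z))\leq L^2$ if $F$ is $L$-Lipschitz.
\end{fact}

For the Euclidean norm this gives $\E[\|Z\|]^2\geq d-1$. We apply this bound to $E$, and to the first row of $G$, whose norm is at most $\sigma_1(G)$. We obtain
\begin{equation}\label{means}
\E[\|E\|]^2\geq nm-1\qquad\text{and}\qquad \cS(r)^2\geq n-1\quad\text{for } r\geq1.
\end{equation}
We also have $\E[\kf{PE}{r}]=\cS(r)$. Indeed, if $P=UU^*$ with $U^*U=I_q$, then $PE$ has the same singular values as $U^*E$, which is distributed as $G$.

\section{The risk bound for unknown variance}\label{unknown}

The following statement is Theorem~2 of~\cite{Giraud}, with an explicit value for the constant.

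\begin{theorem}\label{main}
Let $K>1$ and $1\leq r_{\max}\leq\min(n,q)$ satisfy $K\cS(r_{\max})^2+1<nm$. Suppose that
\begin{equation}\label{condpen}
\pen'(r)\geq\frac{K\cS(r)^2}{1-\frac1{nm}\left(1+K\cS(r)^2\right)}\qquad\text{for } 1\leq r\leq r_{\max}.
\end{equation}
Let $\hat r$ be a minimizer of~\eqref{crit} on $\{1,\dots,r_{\max}\}$, and let $\hA=\hA_{\hat r}$. Then
\begin{multline}\label{oracle}
\E\left[\|X\hA-XA\|^2\right]\\
\leq c(K)\min_{1\leq r\leq r_{\max}}\left\{\E\left[\|X\hA_r-XA\|^2\right]\left(1+\frac{\pen'(r)}{nm}\right)+(\pen'(r)+1)\,\sigma^2\right\},
\end{multline}
where $c(K)=14\,(1-K^{-1/2})^{-2}$.
\end{theorem}

Nothing is assumed on $A$ or on the design, and the case $q=m$ is included. The penalty need not be monotone, and $\pen'(r)/(nm)$ may be arbitrarily large.

\section{Comments and extensions}\label{comments}

Nothing in this section is needed for Theorem~\ref{main}.

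\subsection{Rank zero and known variance}
As in~\cite{Giraud}, the candidate ranks in Theorem~\ref{main} start at $1$. If $\hA_0=0$ is admitted as well, its penalty may vanish, and the total remainder must then be of order $\sigma^2$. A fourth moment is enough for this. The same argument recovers the result for known variance, Theorem~1 of~\cite{Giraud}.

\begin{proposition}\label{zero}
For each $K>1$ there is a constant $c'(K)$ with the following properties.

\textup{(i)} Under the hypotheses of Theorem~\ref{main}, let $\pen'(0)\geq0$ and let $\hat r$ minimize~\eqref{crit} on $\{0,\dots,r_{\max}\}$. Then~\eqref{oracle} holds with the constant $c'(K)$ and with the minimum taken over $0\leq r\leq r_{\max}$.

\textup{(ii)} Let $\hat r$ minimize $R_r+\sigma^2\pen_{\sigma^2}(r)$ on $\{0,\dots,\min(n,q)\}$, where $\pen_{\sigma^2}(r)\geq K\cS(r)^2$ for all $r$. Then
$$\E\left[\|X\hA_{\hat r}-XA\|^2\right]\leq c'(K)\min_r\left\{\E\left[\|X\hA_r-XA\|^2\right]+(\pen_{\sigma^2}(r)+1)\,\sigma^2\right\}.$$
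\end{proposition}

\subsection{Non-Gaussian errors}
Suppose only that $\E[\|E\|^2]=nm$ and that $\Var(F(E))\leq C$ for every $1$-Lipschitz function $F$. This holds with a numerical constant $C$ for independent Laplace entries of unit variance~\cite{BL}, which are not sub-Gaussian. Take all the $X\hA_r$ from the same singular value decomposition of $PY$, and choose nonnegative penalties such that
$$\frac{\pen'(r)}{nm+\pen'(r)}\geq K\,\frac{\E[\kf{PE}{r}]^2}{\E[\|E\|]^2}\qquad\text{for }1\leq r\leq r_{\max}.$$
Then the risk bound~\eqref{L2} below holds, by the same proof, with $\sqrt{Cr_{\max}}$ in place of $\sqrt{r_{\max}}$.

\subsection{Other families of estimators}
Our argument depends on the nesting expressed by Lemma~\ref{nested}. It does not give the extension to arbitrary families of estimators outlined in~\cite[Section~5.3]{Giraud}.

\section{Proofs of the main results}\label{proofs}

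\subsection{A deterministic lemma}
Fix $\theta\in(0,1)$. For nonnegative penalties, set
$$\lambda_k=\frac{\pen'(k)}{nm},\qquad t_k=\frac{\lambda_k}{1+\lambda_k},\qquad f_k(W)=\kf{PW}{k}-\theta\sqrt{t_k}\,\|W\|.$$
Since $t_k<1$, the function $f_k$ is $(1+\theta)$-Lipschitz. It also satisfies $f_k(\sigma E)=\sigma f_k(E)$. We work on the almost sure event of Lemma~\ref{nested}.

\begin{lemma}\label{det}
If $\crit'(k)\leq\crit'(r)$, then
$$(1-\theta)\|X\hA_k-XA\|\leq2\|X\hA_r-XA\|+\sqrt{\lambda_r}\,\|Y-X\hA_r\|+\sigma f_k(E)_+.$$
\end{lemma}

\begin{proof}
Put
$$W=Y-X\hA_r,\qquad e=\|X\hA_r-XA\|,\qquad D=\|X\hA_k-X\hA_r\|,\qquad \rho=\sqrt{\lambda_r}\,\|W\|.$$
The hypothesis reads $R_k\leq(1-t_k)(R_r+\rho^2)$. As $R_r=\|W\|^2$, it implies
\begin{equation}\label{basic}
t_k\|W\|^2\leq R_r-R_k+\rho^2.
\end{equation}
If $k\leq r$, then $R_r-R_k=-D^2$ by Lemma~\ref{nested}, so $D\leq\rho$.

If $k>r$, then $R_r-R_k=D^2$, so $\sqrt{t_k}\,\|W\|\leq D+\rho$. The inequality of Lemma~\ref{nested} and the identity $\|W-\sigma E\|=e$ now give
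$$D\leq\kf{PW}{k}=f_k(W)+\theta\sqrt{t_k}\,\|W\|\leq\sigma f_k(E)+(1+\theta)e+\theta(D+\rho).$$

In both cases $(1-\theta)D\leq(1+\theta)e+\rho+\sigma f_k(E)_+$. The lemma follows, since $\|X\hA_k-XA\|\leq D+e$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Take $\theta=K^{-1/2}$, and let $1\leq k\leq r_{\max}$. The denominator in~\eqref{condpen} is positive because $\cS$ is nondecreasing, and~\eqref{condpen} is equivalent to $t_k\geq K\cS(k)^2/(nm-1)$. By~\eqref{means},
\begin{equation}\label{drift}
\E[f_k(E)]=\cS(k)-\theta\sqrt{t_k}\;\E[\|E\|]\leq(1-\theta\sqrt K)\,\cS(k).
\end{equation}
The right-hand side is zero, so $f_k(E)_+\leq|f_k(E)-\E[f_k(E)]|$. Since $f_k$ is $2$-Lipschitz, Fact~\ref{poincare} yields
\begin{equation}\label{remainder}
\E\left[f_{\hat r}(E)_+^2\right]\leq\sum_{k=1}^{r_{\max}}\Var(f_k(E))\leq4r_{\max}.
\end{equation}

Fix $r\in\{1,\dots,r_{\max}\}$. We apply Lemma~\ref{det} with $k=\hat r$, bound $\|Y-X\hA_r\|$ by $\|X\hA_r-XA\|+\sigma\|E\|$, and take $L^2$ norms. As $\lambda_r\E[\|E\|^2]=\pen'(r)$, we get
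\begin{multline}\label{L2}
(1-\theta)\,\E\left[\|X\hA-XA\|^2\right]^{1/2}\\
\leq(2+\sqrt{\lambda_r})\,\E\left[\|X\hA_r-XA\|^2\right]^{1/2}+\sigma\sqrt{\pen'(r)}+2\sigma\sqrt{r_{\max}}.
\end{multline}
By~\eqref{means} and~\eqref{condpen}, we have $r_{\max}\leq n\leq\cS(r)^2+1\leq\pen'(r)+1$. The last two terms in~\eqref{L2} thus add up to at most $3\sigma\sqrt{\pen'(r)+1}$. Squaring and using $(2x+y+3z)^2\leq14(x^2+y^2+z^2)$ gives~\eqref{oracle}.\qed

\subsection{Proof of Proposition~\ref{zero}}
Take now $\theta=K^{-1/4}$ and $\delta=K^{1/4}-1$.

(i) Let $1\leq k\leq r_{\max}$. Then~\eqref{drift} gives $\E[f_k(E)]\leq-\delta\cS(k)$. Moreover $\cS(k)^2\geq n/2$: this follows from~\eqref{means} if $n\geq2$, and from $\cS(k)\geq\E[|G_{11}|]=\sqrt{2/\pi}$ if $n=1$. Put $g=f_k(E)-\E[f_k(E)]$. Fact~\ref{poincare}, applied to $g$ and then to $g^2$, gives $\E[g^2]\leq4$ and
$$\E[g^4]=\Var(g^2)+\E[g^2]^2\leq16\,\E[g^2]+16\leq80.$$
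Since $(g-a)_+\leq g^2/(4a)$ for every $a>0$, we obtain
$$\E\left[f_k(E)_+^2\right]\leq\frac{\E[g^4]}{16\,\delta^2\cS(k)^2}\leq\frac{10}{\delta^2n}.$$
There are at most $n$ such ranks, and $f_0\leq0$. Hence~\eqref{remainder} holds with $10/\delta^2$ as the bound on $\E[f_{\hat r}(E)_+^2]$. It follows that~\eqref{L2} holds for all $0\leq r\leq r_{\max}$ with $\sigma\sqrt{10}/\delta$ as its last term, and squaring proves (i).

(ii) Fix $r$ and let $k=\hat r$. Keep $W$, $e$ and $D$ as in the proof of Lemma~\ref{det}, and set
$$\rho=\sigma\sqrt{\pen_{\sigma^2}(r)},\qquad h_j(E)=\kf{PE}{j}-\theta\sqrt{\pen_{\sigma^2}(j)}.$$
In place of~\eqref{basic} we have $\sigma^2\pen_{\sigma^2}(k)\leq R_r-R_k+\rho^2$. By Lemma~\ref{nested}, $D\leq\rho$ if $k\leq r$, while for $k>r$
$$D\leq\kf{PW}{k}\leq e+\sigma\kf{PE}{k}\leq e+\sigma h_k(E)+\theta(D+\rho).$$
In both cases $(1-\theta)\|X\hA_{\hat r}-XA\|\leq2e+\rho+\sigma h_{\hat r}(E)_+$. Each $h_j$ is $1$-Lipschitz with $\E[h_j(E)]\leq-\delta\cS(j)$, and $h_0\leq0$. The computation in (i) therefore gives $\E[h_{\hat r}(E)_+^2]\leq10/\delta^2$. Squaring and taking expectations proves (ii).\qed

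\end{document}
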